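\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}
\begin{center}
{\large\bf On the Algebraic Bethe Ansatz for XXX and XXZ spin chains:\\
all vanishing products of creation operators.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all values of the parameters for which a product $B(x_1)\dots B(x_l)$
of creation operators is zero. For the XXX spin-$1/2$ chain with $N$ sites this
happens if and only if the parameters include the pair $\pm i/2$, or the discrete
Wronskian of $\prod_j(x-x_j)$ with some nonzero polynomial of smaller degree is
divisible by $x^N$. We prove the corresponding criterion for XXX and XXZ chains
of arbitrary spins, homogeneous or with inhomogeneities in general position,
roots of unity included. Neither the Bethe equations nor the completeness of the
Bethe ansatz is assumed. For spin $1/2$ the known solutions ``beyond the
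equator'' are lines on a variety of zeros of dimension $2l-N-1$, whose degree we
compute.
\end{abstract}

\vspace*{10mm}

Take a chain of $N$ sites, the $a$-th of which carries the spin $m_a/2\geq 1/2$
and the inhomogeneity $z_a$, and put $M=m_1+\dots+m_N$. We apply the Algebraic
Bethe Ansatz \cite{Faddeev,KBI} to the XXX and XXZ models at once, with the
notation
\[
\begin{array}{lllll}
\mbox{XXX:} & \varphi(u)=u, & \eta=i, & x(u)=u, & x^{[\tau]}=x+\tau;\\[1mm]
\mbox{XXZ:} & \varphi(u)=\sinh u, & \kappa=e^{2\eta}, & x(u)=e^{2u}, &
x^{[\tau]}=e^{2\tau}x .
\end{array}
\]
The number $\kappa$ may be a root of unity. We only require $\kappa^j\neq1$ for
$1\leq j\leq\max m_a$. The local quantum space has a basis $e_0,\dots,e_{m_a}$,
with $e_{-1}=e_{m_a+1}=0$ and
\[
s^3_ae_j=\Big(\frac{m_a}{2}-j\Big)e_j,\quad s^-_ae_j=e_{j+1},\quad
s^+_ae_j=\frac{\varphi(j\eta)\,\varphi((m_a+1-j)\eta)}{\varphi(\eta)^2}\,e_{j-1}.
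\]
The Lax operator and the monodromy matrix are
\begin{equation}
L_a(u)=\begin{pmatrix}\varphi(u-z_a+\eta s^3_a)&\varphi(\eta)s^-_a\\
\varphi(\eta)s^+_a&\varphi(u-z_a-\eta s^3_a)\end{pmatrix},\qquad
T(u)=L_N(u)\dots L_1(u).
\end{equation}
They act in the tensor product $H$ of the local spaces. Let
$\Omega=e_0\otimes\dots\otimes e_0$ be the pseudovacuum and $\bar\Omega$ the
product of the vectors $e_{m_a}$. The creation operator $B(x)$ is $T_{12}(u)$ in
the XXX case and $e^{(N-1)u}T_{12}(u)$ in the XXZ case. It is a polynomial of
degree at most $N-1$ in $x=x(u)$, and its coefficients $B_0,\dots,B_{N-1}$
commute. For a monic polynomial $p(x)=\prod_{j=1}^l(x-x_j)$ we write
\begin{equation}
{\bf B}(p)=B(x_1)B(x_2)\dots B(x_l).
\end{equation}
This operator lowers the total $s^3$ by $l$, so it is zero when $l>M$. Our
question is when it is zero for $l\leq M$. The answer will involve the Wronskian
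\begin{equation}
W(p,q)(x)=p(x^{[\eta/2]})\,q(x^{[-\eta/2]})-p(x^{[-\eta/2]})\,q(x^{[\eta/2]}).
\end{equation}

Three sources of zeros are known. The first was found for the homogeneous XXX
spin-$1/2$ chain ($z_a=0$, $m_a=1$). Pronko and Stroganov \cite{PrStr} observed
that the Baxter equation
\begin{equation}
t(x)f(x)=(x-i/2)^Nf(x+i)+(x+i/2)^Nf(x-i)
\label{baxter}
\end{equation}
has, besides the usual solution $q$ of degree at most $N/2$, a solution $p$ of
degree $N+1-\deg q$, and that $W(p,q)={\rm const}\cdot x^N$. Kovalsky and Pronko
\cite{KP} showed that ${\bf B}(p+\alpha q)=0$ for every $\alpha$, assuming the
completeness of the Bethe ansatz.\footnote{Completeness was proved later, in a
suitably extended form, in \cite{MTV,T18}. See \cite{B2} for the coordinate
Bethe ansatz beyond the equator.} The second source is the identity
$B(-i/2)B(i/2)=0$ behind the exceptional solutions \cite{AvVlad,NW}, together with
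its analogues for higher spin. The third is the complete strings at roots of
unity \cite{FM}. In the opposite direction, the nonvanishing theorems of
\cite{TV,MTV} concern solutions of the Bethe equations. We know of no earlier
criterion for arbitrary $x_1,\dots,x_l$.

To state one, attach to the site $a$ the {\it string} of $m_a+1$ distinct points
\[
Y_a=(y_{a,0},\dots,y_{a,m_a}),\qquad y_{a,j}=x\big(z_a+\eta(j-m_a/2)\big).
\]
We assume that the strings are {\it in general position}: any two of them are
disjoint, or one is a block of consecutive terms of the other. Equal strings are
allowed, so every homogeneous chain is included. For XXX, and for XXZ with
$\kappa$ not a root of unity, this is exactly the condition that $H$ be
irreducible under the entries of $T(u)$ \cite{T85,CP}. Reducible chains are not
considered here. Let $Y$ be the union of the strings, and let $\nu(y,y')$ be the
number of sites $a$ with $y,y'\in Y_a$.

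\medskip\noindent
{\bf Theorem.} {\it Let $p$ be a monic polynomial of degree $l$, $1\leq l\leq M$.
Then ${\bf B}(p)=0$ if and only if ${\bf B}(p)\Omega=0$, and this happens if and
only if at least one of the following conditions holds:

{\rm (i)} $p$ vanishes at all points of some string $Y_a$;

{\rm (ii)} there is a polynomial $q\neq0$ with $\deg q<l$ such that, as
$\tau\to0$,
\begin{equation}
p(y^{[\tau]})\,q(y'^{[\tau]})-p(y'^{[\tau]})\,q(y^{[\tau]})
=O(\tau^{\nu(y,y')})\qquad\mbox{for all } y,y'\in Y.
\label{crit}
\end{equation}
In particular, for the homogeneous XXX spin-$1/2$ chain, ${\bf B}(p)=0$ if and
only if $x^2+1/4$ divides $p$, or $x^N$ divides $W(p,q)$ for some $q\neq0$ of
degree less than $l$.}

\medskip\noindent
{\bf Proof.}\\
We first find all polynomial relations among the $B_k$. They reduce the question
to the matrix elements between $\Omega$ and $\bar\Omega$, which turn out to be the
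maximal minors of one matrix linear in $p$.\footnote{The matrix element of
$M$ creation operators is the domain wall partition function. Determinant formulas
for it are due to Izergin \cite{Iz}, and to \cite{CFK} for higher spin; see also
\cite{Kostov,FW}. In Step 3 we derive the form that we need. Treating the $B_k$
as free variables goes back to \cite{T85}, the sum (\ref{sum}) runs over
Sklyanin's separated variables \cite{Skl}, and residue duality was applied to the
algebra of transfer matrices in \cite{MTV}.}

\medskip
{\it Step 1. Two special products.} In this step the $z_a$ are arbitrary. By the
multi-component formula of Izergin and Korepin \cite{IK,KBI}, for distinct
$x_j=x(u_j)$ the vector $\prod_jB(x_j)\Omega$ equals, up to a nonzero factor,
\begin{multline}
\sum_{\sigma}\ \prod_{\sigma(j)<\sigma(k)}
\frac{\varphi(u_k-u_j+\eta)}{\varphi(u_k-u_j)}\\
\times\prod_j\Big(\prod_{b>\sigma(j)}\varphi\big(u_j-z_b+\tfrac{\eta m_b}{2}\big)
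\prod_{b<\sigma(j)}\varphi\big(u_j-z_b-\tfrac{\eta m_b}{2}\big)\,
s^-_{\sigma(j)}\Big)\Omega ,
\label{multi}
\end{multline}
where $\sigma$ runs over all maps from the indices $j$ to the sites. Take
$u_j=z_a+\eta(j-m_a/2)$, $j=0,\dots,m_a$. A term of (\ref{multi}) has a zero factor
if $\sigma(0)<a$, or $\sigma(m_a)>a$, or $\sigma(j+1)<\sigma(j)$ for some $j$. The
only remaining term has $\sigma\equiv a$ and contains $(s^-_a)^{m_a+1}=0$. This
gives the known identity
\begin{equation}
\prod_{y\in Y_a}B(y)\,\Omega=0.
\label{string}
\end{equation}

Next put $v_a=y_{a,m_a}$ and $P(x)=\prod_a\prod_{j<m_a}(x-y_{a,j})$, so that
$\deg P=M$. We claim that
\begin{equation}
{\bf B}(P)\,\Omega=c(z)\prod_{a\neq b}\ \prod_{j<m_a}(y_{a,j}-v_b)\ \bar\Omega ,
\label{value}
\end{equation}
where $c(z)$ is an entire function without zeros. Indeed,
\[
T_{12}=\varphi(u-z_N+\eta s^3_N)\,T'_{12}+\varphi(\eta)\,s^-_N\,T'_{22},
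\]
where primes refer to the first $N-1$ sites. Apply
$B(y_{N,0}),\dots,B(y_{N,m_N-1})$ to $\Omega$ in this order. Each time the first
term gives zero, while the second moves the last site from $e_j$ to $e_{j+1}$ and
contributes $\prod_{b<N}(y_{N,j}-v_b)$. Once the last site is in the state
$e_{m_N}$, the operator $B(x)$ acts as $(x-v_N)B'(x)$. We have omitted only
nonzero constants and exponentials, so induction on $N$ gives (\ref{value}).

\medskip
{\it Step 2. The relations.} Write $c\preceq a$ if $Y_c\subsetneq Y_a$, or if
$Y_c=Y_a$ and $c\leq a$. Two sites are comparable in this partial order exactly
when their strings meet. In particular, the sites above a given one are linearly
ordered. Put
\[
k_a=\#\{c:\ c\preceq a\},\qquad h_a=\#\{c:\ c\succ a\}.
\]
We shall also use the chain with inhomogeneities $z_a+\epsilon_a$ for small
$\epsilon=(\epsilon_1,\dots,\epsilon_N)$, keeping the order $\preceq$ of the
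original chain. Its strings are $Y_a^\epsilon=\{y^{[\epsilon_a]}:y\in Y_a\}$. We
call $\epsilon$ {\it generic} if its entries are distinct; then these strings are
disjoint. Objects without the superscript $\epsilon$ refer to $\epsilon=0$.

Let $S=\mathbb C[\beta_0,\dots,\beta_{N-1}]$ and $\beta(x)=\sum_k\beta_kx^k$. Let
$S_d$ consist of the forms of degree $d$, and $S_{\leq d}$ of the polynomials of
degree at most $d$. For $f\in S$, the operator $f(B)$ is obtained by substituting
$B_k$ for $\beta_k$. Put
\[
\Phi_a(\tau)=\prod_{y\in Y_a}\beta(y^{[\tau]}),
\]
and let $F_a^\epsilon$ be the divided difference of $\Phi_a$ at the $k_a$ nodes
$\epsilon_c$, $c\preceq a$. It is a form of degree $m_a+1$, holomorphic in
$\epsilon$, and $F_a$ is the coefficient of $\tau^{k_a-1}$ in $\Phi_a$. Let
$I^\epsilon$ be the ideal generated by $F^\epsilon_1,\dots,F^\epsilon_N$.

For generic $\epsilon$ the form $F^\epsilon_a$ is a linear combination of the
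$\Phi_a(\epsilon_c)$ with $c\preceq a$, and $\Phi_a(\epsilon_c)$ is divisible by
$\prod_{y\in Y_c^\epsilon}\beta(y)$. By (\ref{string}) and continuity,
\begin{equation}
f(B^\epsilon)\,\Omega=0\qquad\mbox{for all } f\in I^\epsilon
\mbox{ and all small }\epsilon.
\label{kill}
\end{equation}

The forms $F_1,\dots,F_N$ have no common zero except $\beta=0$. To see this,
suppose that $\beta\neq0$ is such a zero. Let $\mu_a$ be the number of roots of
$\beta$ in $Y_a$, with multiplicities; it is the order of $\Phi_a$ at $\tau=0$. We
show by induction that $\mu_a\geq k_a$. The maximal elements $c_1,c_2,\dots$ of
$\{c:c\prec a\}$ have disjoint strings, so
\[
\mu_a\geq\sum_j\mu_{c_j}\geq\sum_jk_{c_j}=k_a-1 .
\]
Then $F_a=0$ gives $\mu_a\geq k_a$. Summing over the maximal sites, we find at
least $N$ roots of $\beta$, although $\deg\beta<N$.

Having no nontrivial common zero is an open condition, so it holds for the
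$F^\epsilon_a$ too. We can therefore use Macaulay's theorem
\cite[Sect.~6.2]{Voisin}. It says that the quotient $A$ of $S$ by $N$ such forms
of degrees $m_a+1$ has dimension $\prod_a(m_a+1)$, that $A_d=0$ for $d>M$ and
$\dim A_M=1$, and that the multiplication $A_d\times A_{M-d}\to A_M$ is a
nondegenerate pairing.

Let $Z^\epsilon(f)$ be the coefficient of $\bar\Omega$ in $f(B^\epsilon)\Omega$.
This functional vanishes on $S_d$ for $d\neq M$. By (\ref{kill}) it also vanishes
on $I^\epsilon$.

\medskip
{\it Step 3. A residue formula for $Z$.} Surround the points $y\in Y$ by small
disjoint discs, each with the local coordinate $\tau$ given by $x=y^{[\tau]}$.
Put
\[
\Pi^\epsilon(x)=\prod_a\prod_{y\in Y_a^\epsilon}(x-y),\qquad
\langle f\rangle=\frac1{2\pi i}\oint\frac{f(x)\,dx}{\Pi^\epsilon(x)},
\]
where the contour is the boundary of all the discs. Note that
$\deg\Pi^\epsilon=M+N$. Let $r^\epsilon_a$ be the function equal to
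$\prod_{c\succ a}(\tau-\epsilon_c)$ on the discs around the points of $Y_a$, and
to zero on the other discs.

The algebra $E=\mathbb C[x]/(\Pi)$ consists of the collections of jets
$f(y^{[\tau]})$ modulo $\tau^{\nu(y,y)}$, $y\in Y$, and the form
$\langle fg\rangle$ is nondegenerate on it. The element $r_a\in E$ equals
$\tau^{h_a}$ on $Y_a$ and zero elsewhere. For each $h$ the strings with $h_a=h$
are disjoint, and $\nu(y,y')>h$ exactly when $y$ and $y'$ lie in the same one of
them. Comparing the coefficients of $\tau^h$, we see that $r_1,\dots,r_N$ is a
basis of
\begin{equation}
R=\{r\in E:\ r(y^{[\tau]})-r(y'^{[\tau]})=O(\tau^{\nu(y,y')})
\mbox{ for all } y,y'\in Y\}.
\label{R}
\end{equation}

Identify $S$ with the symmetric polynomials in $w_1,\dots,w_N$ by
\[
x^N+\beta(x)=\prod_a(x-w_a).
\]
Then $S_{\leq d}$ consists of the symmetric polynomials of degree at most $d$ in
each $w_a$. Hence, if $\Delta(w)$ is the Vandermonde determinant, the space
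$\Delta\cdot S_{\leq d}$ is spanned by
\begin{equation}
\det\big(w_a^{\,n_b}\big)_{a,b=1}^N,\qquad 0\leq n_1<\dots<n_N\leq d+N-1 .
\label{schur}
\end{equation}
Define a functional on $S$, holomorphic in $\epsilon$, by
\[
\lambda^\epsilon(f)=\oint\!\dots\!\oint f(w)\,\Delta(w)
\prod_a\frac{r_a^\epsilon(w_a)\,dw_a}{2\pi i\,\Pi^\epsilon(w_a)} .
\]
If $f\Delta$ is the determinant (\ref{schur}), then
$\lambda^\epsilon(f)=\det\langle x^{n_b}r^\epsilon_a\rangle$. We need four
properties of this functional.

(a) {\it $\lambda^\epsilon$ vanishes on $S_{\leq M-1}$.} The sum of the
$r^\epsilon_a$ over the maximal sites is $1$, and $\langle x^n\rangle=0$ for
$n\leq M+N-2$. So the rows of $\langle x^{n_b}r^\epsilon_a\rangle$ are dependent.

(b) {\it $\lambda^\epsilon$ vanishes on $I^\epsilon\cap S_M$.} Let $\epsilon$ be
generic. The function $r_a^\epsilon$ takes a single value on each string
$Y_c^\epsilon$, and this value is zero unless $c\preceq a$. Evaluate
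$\lambda^\epsilon$ by residues. Since $f\Delta$ is antisymmetric, the terms in
which two variables run over the same string cancel. In the other terms $w_a$ runs
over $Y^\epsilon_{c(a)}$, where $c$ is a permutation with $c(a)\preceq a$, that is,
the identity. Thus
\begin{equation}
\lambda^\epsilon(f)=\prod_{a\prec c}(\epsilon_a-\epsilon_c)
\sum_{w_1\in Y^\epsilon_1,\dots,w_N\in Y^\epsilon_N}
\frac{f(w)\,\Delta(w)}{\prod_a(\Pi^\epsilon)'(w_a)} .
\label{sum}
\end{equation}
Let $\hat F^\epsilon_a$ be defined like $F_a^\epsilon$, with $x^N+\beta(x)$ in
place of $\beta(x)$. At each point of the sum (\ref{sum}) the polynomial
$x^N+\beta(x)$ has a root in every string, so all the $\hat F^\epsilon_a$ vanish
there. Hence $\lambda^\epsilon$ vanishes on the ideal which they generate, and by
continuity this holds for all small $\epsilon$. As $\hat F_a^\epsilon$ differs from
$F_a^\epsilon$ by terms of lower degree, (a) gives the claim.

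(c) {\it $\lambda$ is not zero on $S_M$.} The functionals
$f\mapsto\langle fr_a\rangle$ on $\mathbb C[x]$ are linearly independent. So some
determinant $\det\langle x^{n_b}r_a\rangle$ is nonzero, and $\lambda\neq0$. Since
$S_d\subset I$ for $d>M$, every element of $S$ is congruent modulo the $\hat F_a$
to an element of $S_{\leq M}$. Now use (a).

(d) {\it On $S_M$ we have $Z=C\lambda$ with $C\neq0$.} For
$p=\prod_{j=1}^l(x-x_j)$ put
\[
f_p=\prod_j\beta(x_j),\qquad
\hat f_p=\prod_j\big(x_j^N+\beta(x_j)\big)=(-1)^{Nl}\prod_ap(w_a).
\]
Then $f_p(B)={\bf B}(p)$, and $\hat f_p-f_p\in S_{\leq l-1}$. Let $\epsilon$ be
generic, and let $P$, $y_{a,j}$, $v_a$ refer for the moment to the shifted chain.
For $f=\hat f_P$ only the term $w_a=v_a$ survives in (\ref{sum}). Since
$\Pi^\epsilon=P\prod_a(x-v_a)$, we get
\[
\lambda^\epsilon(f_P)=\lambda^\epsilon(\hat f_P)
=\pm\,\Delta(v)^{-1}\prod_{a\prec c}(\epsilon_a-\epsilon_c)\neq0 .
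\]
Both $Z^\epsilon$ and $\lambda^\epsilon$ are functionals on the one-dimensional
space $(S/I^\epsilon)_M$. By (\ref{value}), $Z^\epsilon=C(\epsilon)\lambda^\epsilon$
there, with
\[
C(\epsilon)=\pm\,c(z+\epsilon)\,
\frac{\prod_{a<b}K_{ab}}{\prod_{a\prec c}(\epsilon_a-\epsilon_c)},
\]
\[
K_{ab}=(v_a-v_b)\prod_{j<m_a}(y_{a,j}-v_b)\prod_{j<m_b}(y_{b,j}-v_a).
\]
If $Y_a$ and $Y_b$ are disjoint, then $K_{ab}\neq0$ at $\epsilon=0$. Otherwise one
of them, say $Y_b$, is a block of the other. Then exactly one factor of $K_{ab}$
vanishes at $\epsilon=0$, the one which compares $v_b$ with the same point of
$Y_a$. This factor is $\epsilon_a-\epsilon_b$ times a nonvanishing holomorphic
function, and it cancels the corresponding factor of the denominator. So
$C(\epsilon)$ is holomorphic and nonzero at $\epsilon=0$, and (d) follows.

\medskip
{\it Step 4. The criterion.} From now on $\epsilon=0$. By (c), (d) and Macaulay's
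theorem, the form $Z(fg)$ is nondegenerate on $S/I$. If $f(B)\Omega=0$, then
$Z(fg)=0$ for all $g$, and so $f\in I$. Together with (\ref{kill}), this shows that
$f\mapsto f(B)\Omega$ embeds $S/I$ in $H$. The two spaces have the same dimension,
so the $B_k$ generate $H$ from $\Omega$. Since the $B_k$ commute,
\begin{equation}
f(B)=0\iff f(B)\Omega=0\iff f\in I\iff Z(fg)=0\ \mbox{ for all } g\in S.
\label{equiv}
\end{equation}
This proves the first assertion of the Theorem.

Take $f=f_p$. By (a) and (d), the last condition in (\ref{equiv}) says that
$\lambda(\hat f_pg)=0$ for all $g\in S_{\leq M-l}$. If $g\Delta$ is the determinant
(\ref{schur}), then $\lambda(\hat f_pg)=\pm\det\langle x^{n_b}p\,r_a\rangle$.
Therefore ${\bf B}(p)=0$ if and only if the $N\times(M+N-l)$ matrix
\begin{equation}
G_{an}(p)=\langle x^np\,r_a\rangle,\qquad 1\leq a\leq N,\quad 0\leq n<M+N-l,
\label{G}
\end{equation}
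has rank less than $N$. For $r\in R$ let $q$ be the polynomial of degree less than
$M+N$ which equals $pr$ in $E$. At infinity
$q/\Pi=\sum_{n\geq0}\langle x^npr\rangle x^{-n-1}$. Hence the rank condition means:
\begin{equation}
pr=q\ \mbox{ in } E\ \mbox{ for some nonzero } r\in R
\mbox{ and some } q \mbox{ with } \deg q<l,
\label{rq}
\end{equation}
where $q=0$ is allowed.

Suppose that (\ref{rq}) holds. If $q\neq0$, then (\ref{R}) gives (ii). If $q=0$,
write $r=\sum_a\gamma_ar_a$ and choose $a$ with $\gamma_a\neq0$ and the smallest
$h_a$. At every $y\in Y_a$ the order of $r$ is $h_a<\nu(y,y)$, so $pr=0$ forces
$p(y)=0$. This is (i).

Conversely, (i) implies ${\bf B}(p)\Omega=0$ by (\ref{string}). Suppose that (ii)
holds and (i) does not. For each $y\in Y$ choose a point $y_*$ with $p(y_*)\neq0$
in the smallest string containing $y$. Every string containing $y$ contains $y_*$,
so $\nu(y,y_*)=\nu(y,y)$ and $\nu(y_*,y'_*)\geq\nu(y,y')$. Define $r\in E$ by
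\[
r(y^{[\tau]})=q(y_*^{[\tau]})\big/p(y_*^{[\tau]}).
\]
Condition (\ref{crit}) for the pairs $y_*,y'_*$ gives $r\in R$, and for the pairs
$y,y_*$ it gives $pr=q$ in $E$. Finally $r\neq0$, because $q\neq0$ and
$\deg q<\deg\Pi$. So (\ref{rq}) holds. $\square$

\medskip
Applied to neighbouring points of the strings, condition (\ref{crit}) gives
\begin{equation}
P(x^{[-\eta/2]})\ \mbox{ divides }\ W(p,q)(x).
\label{div}
\end{equation}
For $p,q$ of degree at most $l$, the Wronskian is a polynomial of degree at most
$2l-2$ in the XXX case, and $x$ times such a polynomial in the XXZ case, where
$P(0)\neq0$. This leads to a complete answer up to the equator.

\medskip\noindent
{\bf Corollary 1.} {\it Let $l\leq(M+1)/2$. Then ${\bf B}(p)\Omega=0$ if and only
if $p$ vanishes on some string $Y_a$, or the chain is XXZ, $\kappa$ is a root of
unity of order $n$, and $p$ has a factor $x^n-\gamma$ with $\gamma\in\mathbb C$.}

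\medskip\noindent
{\bf Proof.}\\
Suppose that (ii) holds. Since $2l-2<M$, (\ref{div}) forces $W(p,q)=0$. So the
nonconstant rational function $q/p$ is invariant under $x\mapsto x^{[\eta]}$. This
is possible only if $\kappa$ has a finite order $n$ and $q/p$ is a rational
function of $x^n$. This function vanishes at infinity, so it has a finite pole
$x^n=\gamma$, and $x^n-\gamma$ divides $p$. Conversely, if $x^n-\gamma$ divides
$p$, then $q=p/(x^n-\gamma)$ satisfies (\ref{crit}), because $x^n$ is constant
along each shifted string. $\square$

\medskip
Thus, on this side of the equator, no Bethe vector vanishes except for the two
known kinds of strings. This holds on or off shell, and the parameters may
coincide. On the other side the zeros fill varieties of growing dimension.

\medskip\noindent
{\bf Corollary 2.} {\it Let the chain be XXX, or XXZ with $\kappa$ not a root of
unity, and let $l\leq M$. In the space $\mathbb C^l$ of monic polynomials, every
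irreducible component of the set ${\bf B}(p)=0$ is contained in one of the planes
{\rm (i)} or has dimension $2l-M-1$.

For the homogeneous XXX spin-$1/2$ chain and $(N+1)/2<l\leq N$, the polynomials
satisfying {\rm (ii)} form a nonempty variety ${\cal W}_l$ of pure dimension
$2l-N-1$. None of its components lies in the plane {\rm (i)}. Its degree, counted
with the multiplicities of its determinantal equations, is}
\begin{equation}
\binom N{l-1}-\binom Nl .
\label{deg}
\end{equation}

\noindent
{\bf Proof.}\\
The rank condition on the matrix (\ref{G}) has codimension at most $M-l+1$, so
each component has dimension at least $2l-M-1$. Let $V$ be the space of
polynomials of degree at most $l$. By the argument of Corollary 1, $W(p,q)\neq0$
for independent $p,q\in V$. Thus $W$ defines a map from the Grassmannian of lines
in $\mathbb P(V)$ to $\mathbb P^{2l-2}$. It is a linear projection in the
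Pl\"ucker coordinates and is defined everywhere, so it is finite. Hence the lines
satisfying (\ref{div}) form a family of dimension at most $2l-M-2$, and their union
$\overline{\cal W}$ has dimension at most $2l-M-1$. Outside the planes (i) all
zeros lie in $\overline{\cal W}$. This proves the first assertion.

For the homogeneous spin-$1/2$ chain, $\overline{\cal W}$ is the locus where the
map of vector bundles on $\mathbb P(V)$
\[
V/{\cal O}(-1)\longrightarrow{\cal O}(1)\otimes\mathbb C[x]/(x^N),\qquad
q\mapsto W(p,q),
\]
is not injective. The ranks are $l$ and $N$, and we have just bounded the
codimension of the locus from below by the expected value $N-l+1$. By the
Thom--Porteous formula \cite[Theorem 14.4]{Fulton} the locus has pure codimension
$N-l+1$, and its degree is the coefficient of $\xi^{N-l+1}$ in
$(1+\xi)^N(1-\xi)$. This is the positive number (\ref{deg}).

It remains to check that no component lies in the hyperplane $\deg p<l$ or in the
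hyperplane $p(i/2)=0$. A line inside the first has $\deg W\leq2l-4$, and a line
inside the second has $W(i)=0$. Either condition is a nontrivial linear condition
on the multiples of $x^N$, so such lines form a family of dimension at most
$2l-N-3$. Every other line meets the hyperplane in one point. So
$\overline{\cal W}$ meets each hyperplane in dimension at most $2l-N-2$.
$\square$

\medskip
Let us compare this with \cite{KP}, staying with the homogeneous XXX spin-$1/2$
chain. The solutions of \cite{PrStr} satisfy (ii), so the theorem of \cite{KP}
follows without any appeal to completeness. There is also a converse. If (ii)
holds, then $d=W(p,q)$ is a multiple of $x^N$ of degree $N'=l+\deg q-1$. Direct
substitution shows that both $p$ and $q$ satisfy
\[
t(x)f(x)=d(x-i/2)f(x+i)+d(x+i/2)f(x-i)
\]
with $t(x)=p(x+i)q(x-i)-p(x-i)q(x+i)$. This is the Baxter equation of the
spin-$1/2$ chain whose inhomogeneities are the roots of $d$. So every zero without
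the pair $\pm i/2$ is a solution beyond the equator for a chain obtained by adding
$N'-N\geq0$ sites to the given one.

For $l=N/2+1$ necessarily $N'=N$, and ${\cal W}_l$ is exactly the union of the
lines $p+\alpha q$ of \cite{KP}. For larger $l$ the variety has dimension greater
than one, while these lines remain finite in number. By \cite{MTV} their number is
again (\ref{deg}). Hence almost all points of ${\cal W}_l$ lie on none of them.

Two small examples illustrate this. For $N=2$ a direct calculation gives
$B(x_1)B(x_2)=(1/2-2x_1x_2)\,s_1^-s_2^-$. The zeros are the polynomials
$x^2+\alpha x+1/4$, and indeed $W(x^2+\alpha x+1/4,\,x)=ix^2$. Next,
\[
W\big(x^3+\tfrac54x,\ x^2+\tfrac14\big)=ix^4 .
\]
By the Theorem and Corollary 1, the product
\[
B(0)\,B(i\sqrt5/2)\,B(-i\sqrt5/2)
\]
is zero for $N\leq4$ and nonzero for $N\geq5$. At $N=4$ it is one of the products
of \cite{KP}. At $N=3$ it is not: its parameters do not contain $\pm i/2$, and they
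do not solve the Bethe equations, since (\ref{baxter}) at $x=0$ would require
$p(-i)=p(i)$, whereas $p(\pm i)=\pm i/4$.

We end with a remark on the exceptional pair. For this chain the forms $F_a$ are
the first $N$ Taylor coefficients of $\beta(\tau-i/2)\beta(\tau+i/2)$. By
(\ref{equiv}), every polynomial relation among the creation operators is therefore
a consequence of
\[
B(\tau-i/2)\,B(\tau+i/2)=O(\tau^N),\qquad\tau\to0 .
\]
This is the zero of order $N$ which is divided out in \cite{AvVlad,NW} to
construct the eigenvectors of the exceptional solutions. The vanishing beyond the
equator and the vanishing at $\pm i/2$, which appear in \cite{KP} as two separate
facts, both follow from this one identity.

\begin{thebibliography}{99}

\bibitem{Faddeev}
L.D. Faddeev,\\ How algebraic Bethe ansatz works for integrable model,\\
e-Print Archive: hep-th/9605187.

\bibitem{KBI}
V.E. Korepin, N.M. Bogoliubov, A.G. Izergin,\\ Quantum Inverse Scattering Method
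and Correlation Functions,\\ Cambridge University Press, 1993.

\bibitem{PrStr}
G.P. Pronko, Yu.G. Stroganov,\\ Bethe equations ``on the wrong side of the
equator'',\\ J. Phys. A {\bf 32}, 2333--2340, 1999.

\bibitem{KP}
A.E. Kovalsky, G.P. Pronko,\\ On the Algebraic Bethe Ansatz for XXX spin chain:
creation operators ``beyond the equator'',\\ arXiv preprint, April 2002.

\bibitem{MTV}
E. Mukhin, V. Tarasov, A. Varchenko,\\ Bethe algebra of homogeneous XXX Heisenberg
model has simple spectrum,\\ Commun. Math. Phys. {\bf 288}, 1--42, 2009.

\bibitem{T18}
V. Tarasov,\\ Completeness of the Bethe ansatz for the periodic isotropic
Heisenberg model,\\ Rev. Math. Phys. {\bf 30}, 1840018, 2018.

\bibitem{B2}
R.J. Baxter,\\ Completeness of the Bethe ansatz for the six and eight-vertex
models,\\ J. Stat. Phys. {\bf 108}, 1--48, 2002.

\bibitem{AvVlad}
L.V. Avdeev, A.A. Vladimirov,\\ Exceptional solutions to the Bethe ansatz
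equations,\\ Theor. Math. Phys. {\bf 69}, 1071, 1986.

\bibitem{NW}
R.I. Nepomechie, C. Wang,\\ Algebraic Bethe ansatz for singular solutions,\\
J. Phys. A {\bf 46}, 325002, 2013.

\bibitem{FM}
K. Fabricius, B.M. McCoy,\\ Evaluation parameters and Bethe roots for the
six-vertex model at roots of unity,\\ e-Print Archive: cond-mat/0108057.

\bibitem{TV}
V. Tarasov, A. Varchenko,\\ Bases of Bethe vectors and difference equations with
regular singular points,\\ e-Print Archive: q-alg/9504011.

\bibitem{T85}
V.O. Tarasov,\\ Irreducible monodromy matrices for the $R$ matrix of the XXZ model
and local lattice quantum Hamiltonians,\\ Theor. Math. Phys. {\bf 63}, 440--454,
1985.

\bibitem{CP}
V. Chari, A. Pressley,\\ Yangians and $R$-matrices, Enseign. Math. {\bf 36},
267--302, 1990;\\ Quantum affine algebras, Commun. Math. Phys. {\bf 142}, 261--283,
1991.

\bibitem{Iz}
A.G. Izergin,\\ Partition function of the six-vertex model in a finite volume,\\
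Sov. Phys. Dokl. {\bf 32}, 878--879, 1987.

\bibitem{CFK}
A. Caradoc, O. Foda, N. Kitanine,\\ Higher spin vertex models with domain wall
boundary conditions,\\ e-Print Archive: math-ph/0601061.

\bibitem{Kostov}
I. Kostov,\\ Three-point function of semiclassical states at weak coupling,\\
J. Phys. A {\bf 45}, 494018, 2012.

\bibitem{FW}
O. Foda, M. Wheeler,\\ Partial domain wall partition functions,\\
JHEP {\bf 07}, 186, 2012.

\bibitem{Skl}
E.K. Sklyanin,\\ Quantum inverse scattering method. Selected topics,\\
e-Print Archive: hep-th/9211111.

\bibitem{IK}
A.G. Izergin, V.E. Korepin,\\ The quantum inverse scattering method approach to
correlation functions,\\ Commun. Math. Phys. {\bf 94}, 67--92, 1984.

\bibitem{Voisin}
C. Voisin,\\ Hodge Theory and Complex Algebraic Geometry II,\\
Cambridge University Press, 2003.

\bibitem{Fulton}
W. Fulton,\\ Intersection Theory, 2nd ed.,\\ Springer, 1998.

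\end{thebibliography}
\end{document}
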